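\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\fin}{\hfill$\Box$\bigskip}

\title{Conditioned multitype Dawson-Watanabe processes\\
with an arbitrary mutation matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Dawson-Watanabe process with finitely many types and an arbitrary mutation matrix, possibly decomposable, whose classes may be subcritical, critical or supercritical. We condition it on any prescription of which types are alive and which are dead at finitely many remote times. The conditioned laws always converge to an $h$-transform, in total variation on bounded time intervals. In the absence of supercritical classes, the harmonic function is a polynomial in the masses, in general not linear. For the survival of a given set of types it is linear. We then identify it, describe the long time behavior of the conditioned Feller diffusion, and find the exact range of times in which the limit approximates the conditioned process. In the subcritical case, the long time limit and the remote survival limit commute if and only if no chain of mutations meets two dominant classes.
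\end{abstract}

\noindent
AMS Subject Classifications: 60J80, 60J68, 34E05.\\
KEY-WORDS: multitype Dawson-Watanabe process; decomposable mutation matrix; remote survival; coexistence; $h$-transform; long time behavior.

\section*{Introduction}

This paper deals with the multitype Dawson-Watanabe (MDW) process conditioned on an event of the remote future, and with its mass process, a multitype Feller diffusion. Conditioning on remote survival was studied by Lamperti and Ney \cite{LN} for Galton-Watson processes and by Roelly-Coppoletta and Rouault \cite{RR} for monotype superprocesses. Champagnat and R\oe lly \cite[Theorem 2.2]{CR} treated the MDW process when the mutation matrix $D$ is irreducible and its Perron root $\mu$ is at most $0$. They proved that the conditioned law has the density $e^{-\mu t}\langle X_t,\xi\rangle/\langle X_0,\xi\rangle$ on $[0,t]$, where $\xi$ is the right Perron vector. They also worked out several decomposable models with two types.

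The irreducible theory has since been extended in several directions. P\'enisson \cite{Pe1} considered very late extinction. Delmas and H\'enard \cite{DH} described the genealogy. Liu, Ren, Song and Sun \cite{LRSS} allowed general subcritical branching mechanisms. For positively regular Galton-Watson processes, many different late conditionings give the same limit \cite{Pe2}. In the decomposable case, the order of the survival probability and various conditional limit theorems are known for Galton-Watson processes, see Ogura \cite{Og}, Foster and Ney \cite{FN}, Sugitani \cite{Su} and Vatutin and Dyakonova \cite{VD}. Quasi-stationarity on general reducible state spaces is studied by Champagnat and Villemonais \cite{CV}.

Here we remove {\bf both assumptions on $D$} from the theorem of \cite{CR}, and we replace survival by {\bf any Boolean combination of survival and extinction events}. Theorem \ref{thm:main} gives an asymptotic equivalent of the probability of such an event and shows that the conditioned process always exists. To our knowledge, no earlier result covers these conditionings for a general $D$. They lead to behaviors which are absent from the irreducible case: the harmonic function need not be linear, and the probability may decay like a stretched exponential. The branching mechanism is quadratic throughout, as in \cite{CR}.

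The probabilities in question are alternating sums of terms which may cancel to every polynomial order. We avoid these cancellations by writing a triangular linear system with non-negative source terms for the alternating sums themselves. Systems of this kind, and polynomial $h$-transforms, were used by Salisbury and Verzani \cite{SV1,SV2} for exit measures of super-Brownian motion. We integrate our system by following a slowly varying Perron vector, in the spirit of Levinson's theorem \cite[Chapter 3]{CL}. This requires an expansion of the cumulant up to an integrable error, which is the main technical step.

The first section presents the model. The second contains the main theorem, followed by explicit results for the survival and for the coexistence of a set of types. The third extends the long time results of \cite{CR} to decomposable matrices and settles when the two limits in time can be exchanged. The last section gives examples.

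\section{The model}

The types are $1,\dots,k$, and $e_1,\dots,e_k$ is the canonical basis of $\RR^k$. We write $(u,v)$ for the scalar product, $u\odot v$ for the componentwise product, $[u]$ for the diagonal matrix with diagonal $u$, and $u>0$ when all the coordinates of $u$ are positive. For a set $J$ of types, $\RR_+^J$ is identified with the vectors of $\RR_+^k$ vanishing outside $J$. The letters $b,b'$ denote positive constants which may change from line to line.

A \emph{mutation matrix} is any real square matrix with non-negative off-diagonal entries. Fix a $k\times k$ mutation matrix $D=(d_{ij})$ and a vector $c>0$. The MDW process $X$ is the Markov process on the canonical space $C(\RR_+,M(\RR)^k)$, with natural filtration $({\cal F}_t)$, such that for bounded continuous $f\ge0$
$$
\EE(e^{-\langle X_t,f\rangle}\mid X_0=m)=e^{-\langle m,U_tf\rangle},\qquad
\partial_tU_tf=(\Delta+D)U_tf-\tfrac12\,c\odot(U_tf)^{\odot2},
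$$
with $U_0f=f$, see \cite{GL,CR}. We fix $m\neq0$ and denote the law of $X$ by $\PP$.

The mass process $x_t=(\langle X_{t,i},1\rangle)_i$ starts from $x\neq 0$ and is Markov in $({\cal F}_t)$. Its law when started from $y$ is $\PP_y$. It satisfies $\EE_y\,e^{-(x_t,\lambda)}=e^{-(y,u_t^\lambda)}$, where $u^\lambda$ solves
\begin{equation}\label{eq:u}
u'=Du-\tfrac12\,c\odot u^{\odot2}
\end{equation}
with $u^\lambda_0=\lambda$. We use the following standard facts. The sum of independent processes with laws $\PP_y$ and $\PP_{y'}$ has law $\PP_{y+y'}$. All moments are finite and locally bounded in time, and $\EE_y(x_t,\lambda)=(y,e^{Dt}\lambda)$. The process $(x_t,\lambda)-\int_0^t(x_s,D\lambda)ds$ is a martingale with bracket $\int_0^t(x_s,c\odot\lambda^{\odot2})ds$.

The largest coordinate $z$ of $u^\lambda$ satisfies $z'\le bz-b'z^2$ a.e. Hence $u_t^\lambda$ is bounded uniformly in $\lambda$ and in $t\ge t_0>0$. By monotone passage to the limit, $u^\lambda$ is therefore defined for $\lambda\in[0,\infty]^k$. It is a non-negative solution of (\ref{eq:u}) on $(0,\infty)$, and the formula for the Laplace transform remains true, with $0\cdot\infty=0$.

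A \emph{path} is a sequence of types $i_0,\dots,i_n$, $n\ge0$, with $d_{i_{l-1}i_l}>0$ and $i_{l-1}\ne i_l$ for all $l$. We then say that $i_0$ \emph{leads to} $i_n$. The \emph{classes} are the maximal sets of types which lead to one another. In an \emph{induction on the classes}, a class is treated after all the other classes to which it leads. We set
$$
J:=\{j:\ \text{some $i$ with $x_i>0$ leads to $j$}\}.
$$
For $t>0$, $\EE\, x_{t,j}>0$ if and only if $j\in J$. In particular $x_t\in\RR_+^J$ a.s. Splitting $x$ into $|J|$ equal parts and using the branching property, we also get
\begin{equation}\label{eq:full}
\PP(x_{t,j}>0\text{ for all }j\in J)>0,\qquad t>0.
\end{equation}

An irreducible mutation matrix has a simple real eigenvalue, its \emph{Perron root}, which exceeds the real parts of the other eigenvalues and has positive left and right eigenvectors \cite{Se}. For a class $C$, let $D_C$ be the corresponding block of $D$ and $\mu_C$ its Perron root. Let $\xi^C$ and $\eta^C$ be right and left Perron vectors with $(\eta^C,\xi^C)=1$, and put
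$$
\sigma_C:=\tfrac12\big(\eta^C,c\odot(\xi^C)^{\odot2}\big).
$$
The class is subcritical, critical or supercritical according to the sign of $\mu_C$.

All our differential systems $y'=F(\theta,y)$ are cooperative: $F$ is locally Lipschitz in $y$, and $F_i$ is non-decreasing in $y_j$ for $j\ne i$. They obey the \emph{comparison principle}: a subsolution which starts below a supersolution stays below it \cite[Chapter 3]{Sm}. We will repeatedly meet the equation
\begin{equation}\label{eq:lin}
y'=(M-[V])\,y+f ,
\end{equation}
where $M$ is an irreducible mutation matrix and $V$, $f$ are continuous on $(0,\infty)$.

\begin{lem}\label{lem:pos}
Assume that each coordinate of $f$ is identically zero or everywhere positive. Then a non-negative solution of \textup{(\ref{eq:lin})} on $(0,\infty)$ is identically zero or satisfies $y>0$ everywhere.
\end{lem}

\paragraph{Proof}
By comparison with $M-bI$, the resolvent of the homogeneous equation between two times $s<\theta$ has positive entries. If a coordinate of $y_\theta$ vanishes, variation of constants shows that $y$ and $f$ vanish on $(0,\theta)$. Then $f\equiv0$, and $y\equiv0$ by uniqueness.\fin

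\begin{lem}\label{lem:closed}
If $i$ leads to $j$, then $u^{\infty e_j}_{\theta,i}\ge b/\theta$ for small $\theta$. Moreover $\PP_y(x_{\theta,i}>0,\ x_{\theta,j}=0)=0$ for all $y$ and all $\theta>0$.
\end{lem}

\paragraph{Proof}
Put $w=u^{\infty e_j}$ and $\psi_i=1/(1+w_i)$. By (\ref{eq:u}), $\psi_i'\le b-\psi_i^2\sum_{l\ne i}d_{il}w_l$. So $\psi_i(0+)$ exists, and $\psi_i(0+)=0$ implies $\psi_i\le b\theta$. This applies to $i=j$. If $d_{il}>0$ and $w_l\ge b'/\theta$ near $0$, then $\psi_i(0+)=0$, because $\psi_i$ is bounded and $1/\theta$ is not integrable at $0$. The first claim follows by going backwards along a path.

Consequently, for any $R$ and small $\varepsilon$, $w_{\theta+\varepsilon}=u_\theta^{w_\varepsilon}\ge u_\theta^{R(e_i+e_j)}$. Thus $u^{\infty e_j}=u^{\infty(e_i+e_j)}$, which is the second claim.\fin

\section{MDW process conditioned on the remote future}

\subsection{The conditioned process as an $h$-process}

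We first specify the conditioning events.

\begin{dfn}
A \emph{face} is a non-empty Borel subset $E$ of $C(\RR_+,\RR_+^k)$ such that $\omega+\omega'\in E$ if and only if $\omega\in E$ and $\omega'\in E$. The algebra generated by the faces is denoted by ${\cal G}$.
\end{dfn}

The sets $\{\omega_{s,i}=0\}$, $\{\omega_{s,i}=0\text{ for all }s\ge s_0\}$ and $\{\omega_{s,i}=0\text{ for all large }s\}$ are faces. So $\cal G$ contains every event determined by the sets of living types at finitely many times. It also contains the extinction of given types in given time windows, or their eventual extinction, and all Boolean combinations of these events.

Let $N:=2^k$, and let $\cal S$ be the set of functions
\begin{equation}\label{eq:scale}
g(\theta)=\exp\Big(\sum_{j=1}^Na_j\theta^{j/N}\Big)\,\theta^\gamma(\log\theta)^\ell,
\qquad a_j,\gamma\in\RR,\quad \ell\in\{0,1,2,\dots\}.
\end{equation}

\begin{thm}\label{thm:main}
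Let $D$ be any mutation matrix, and let $G\in{\cal G}$ be a Boolean combination of $r$ faces. Set $p_\theta(y):=\PP_y(x_{\theta+\cdot}\in G)$, and assume that $p_\theta(x)>0$ for some $\theta>0$. Then this holds for all $\theta>0$, and there exist $g\in{\cal S}$ and $H:\RR_+^J\to\RR_+$, depending on $m$ only through $J$, with the following properties.
\begin{description}
\item[\textmd{(a)}] $\lim_{\theta\to\infty}p_\theta(y)/g(\theta)=H(y)$ for all $y\in\RR_+^J$, and $H(x)>0$.
\item[\textmd{(b)}] $H$ is a finite sum of polynomials multiplied by exponentials $e^{-(y,q)}$, $q\ge0$. If $J$ contains no supercritical class, $H$ is a polynomial of degree at most $r$ with non-negative coefficients.
\item[\textmd{(c)}] Let $\mu:=\lim\theta^{-1}\log g(\theta)\le0$. The formula
\begin{equation}\label{eq:Pstar}
\PP^*\big|_{{\cal F}_t}=e^{-\mu t}\,\frac{H(x_t)}{H(x)}\ \PP\big|_{{\cal F}_t},\qquad t\ge0,
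\end{equation}
defines a probability measure on $\vee_t{\cal F}_t$, and for every $t$
$$
\lim_{\theta\to\infty}\ \sup_{B\in{\cal F}_t}\big|\PP(B\mid x_{t+\theta+\cdot}\in G)-\PP^*(B)\big|=0 .
$$
\end{description}
\end{thm}

Call a positive function \emph{regular} if it is equivalent at infinity to a positive multiple of an element of $\cal S$. Sums and products of regular functions are regular. The ratio of two regular functions has a limit in $[0,\infty]$, since the ratio of two distinct elements of $\cal S$ tends to $0$ or $\infty$.

If $\varphi$ is continuous and regular, then $\int_{\theta_0}^\theta\varphi$ is regular. This is clear when the integral converges. Otherwise, for $g$ as in (\ref{eq:scale}), l'H\^opital's rule shows that $\int^\theta g$ is equivalent to a positive multiple of
\begin{itemize}
\item $\theta^{1-j/N}g$, if $j$ is the largest index with $a_j\neq0$;
\item $\theta g$, if all the $a_j$ vanish and $\gamma>-1$;
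\item $(\log\theta)^{\ell+1}$, if all the $a_j$ vanish and $\gamma=-1$.
\end{itemize}

From now on $\tau:=\theta^{-1/N}$, primes denote derivatives in $\theta$, and ``analytic'' means analytic near $\tau=0$. Note that $(\tau^j)'=-(j/N)\tau^{j+N}$ and that $\tau^{N+1}$ is integrable at $\theta=\infty$. The theorem rests on two lemmas, which are proved after it.

\begin{lem}\label{lem:exp}
Let $u$ be a non-negative solution of \textup{(\ref{eq:u})} on $(0,\infty)$. There is an analytic $\hat u$ such that $u_\theta=\hat u(\tau)+O(\tau^{N+1})$. On each class $C$, $u$ is identically zero or positive. In the latter case, let $y$ be the restriction of $u$ to $C$ and $f_i=\sum_{j\notin C}d_{ij}u_j$, $i\in C$. One of the following holds.
\begin{description}
\item[\textmd{(i)}] $\mu_C>0$ or $\lim f\neq0$. Then $y$ has a positive limit.
\item[\textmd{(ii)}] $\mu_C\le0$ and $f$ vanishes or decays exponentially. Then $y$ decays exponentially if $\mu_C<0$, and $\theta y\to\xi^C/\sigma_C$ if $\mu_C=0$.
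\item[\textmd{(iii)}] $\mu_C\le0$ and $\theta^\alpha f\to\varphi\ne0$ for some $\alpha\in\{1,\frac12,\frac14,\dots\}$. Then $\theta^\alpha y\to(-D_C)^{-1}\varphi$ if $\mu_C<0$, and $\theta^{\alpha/2}y\to\big((\eta^C,\varphi)/\sigma_C\big)^{1/2}\xi^C$ if $\mu_C=0$.
\end{description}
\end{lem}

\begin{lem}\label{lem:lin}
Let $y>0$ solve \textup{(\ref{eq:lin})}. Assume that $V=\hat V(\tau)+O(\tau^{N+1})$ with $\hat V$ analytic, and that each coordinate of $f$ is zero or regular. Then $y/\|y\|$ converges to a positive vector, and all the coordinates of $y$ are regular. If $f=o(\|y\|)$, the limit is a right Perron vector of $M-[\hat V(0)]$.
\end{lem}

\paragraph{Proof of Theorem \ref{thm:main}}
Let $E_l$, $l\in L:=\{1,\dots,r\}$, be the faces. Put $A(\omega):=\{l:\omega\notin E_l\}$. Then $G=\{\omega: A(\omega)\in{\cal A}\}$ for some family $\cal A$ of subsets of $L$.

\medskip\noindent\underline{Step 1: a formula with positive terms.}
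For $S\subset L$, the set $E_S=\bigcap_{l\in S}E_l$ is a face. By the branching property, $y\mapsto\PP_y(E_S)$ is multiplicative. It is $[0,1]$-valued and equals $1$ at $0$, so it is $e^{-(y,\lambda^S)}$ for some $\lambda^S\in[0,\infty]^k$. Let $w^S:=u^{\lambda^S}$, so that $w^\emptyset=0$. By the Markov property, for $\theta>0$ and $B\subset L$,
\begin{equation}\label{eq:void}
\PP_y\big(A(x_{\theta+\cdot})\subset B\big)=e^{-(y,w_\theta^{L\setminus B})}.
\end{equation}
Define vectors $n^A$, $A\subset L$, by M\"obius inversion of
\begin{equation}\label{eq:n}
\sum_{A\subset B}n^A=w^L-w^{L\setminus B},\qquad B\subset L .
\end{equation}
Then $n^\emptyset=0$ and $w^S=\sum_{A\cap S\neq\emptyset}n^A$. Inverting (\ref{eq:void}) gives, for $A\ne\emptyset$,
$$
\PP_{\varepsilon e_i}\big(A(x_{\theta+\cdot})=A\big)=\varepsilon\, n^A_{\theta,i}+O(\varepsilon^2),\qquad\varepsilon\to0 .
$$
Hence $n^A\ge0$.

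Let $\Pi$ be the set of pairs $(i,A)$ with $i\in J$ and $n^A_{\cdot,i}\not\equiv0$. For $y\in\RR_+^J$, select each pair of $\Pi$ independently with probability $1-e^{-y_in^A_{\theta,i}}$. The union of the selected sets $A$ is contained in $B$ with probability $e^{-(y,w_\theta^{L\setminus B})}$. By (\ref{eq:void}), this union has the law of $A(x_{\theta+\cdot})$. Call $\Gamma\subset\Pi$ \emph{admissible} if the union of its sets belongs to $\cal A$. We have shown that
\begin{equation}\label{eq:poisson}
p_\theta(y)=\sum_{\Gamma\text{ admissible}}\ \prod_{(i,A)\in\Gamma}\big(1-e^{-y_in^A_{\theta,i}}\big)\prod_{(i,A)\in\Pi\setminus\Gamma}e^{-y_in^A_{\theta,i}}.
\end{equation}

\medskip\noindent\underline{Step 2: the functions $n^A$.}
Let $z^B$ denote either side of (\ref{eq:n}). Subtracting two copies of (\ref{eq:u}),
$$
(z^B)'=Dz^B-c\odot w^L\odot z^B+\tfrac12\,c\odot(z^B)^{\odot2}.
$$
Now $(z^B)^{\odot2}=\sum_{A\subset B}\sum_{A_1\cup A_2=A}n^{A_1}\odot n^{A_2}$. We apply M\"obius inversion, and group the terms with $A_1=A$ or $A_2=A$ with the linear part. This gives
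\begin{equation}\label{eq:nA}
(n^A)'=\big(D-[V^A]\big)n^A+\frac12\sum_{\substack{A_1\cup A_2=A\\A_1,A_2\neq A}}c\odot n^{A_1}\odot n^{A_2},
\end{equation}
where $V^A:=c\odot(w^{L\setminus A}+\frac12n^A)\ge0$.

The coordinates of $V^A$ are linear combinations of those of the $w^S$. By Lemma \ref{lem:exp}, $V^A$ is thus an analytic function of $\tau$ up to $O(\tau^{N+1})$. On a class $C$, (\ref{eq:nA}) has the form (\ref{eq:lin}) with $M=D_C$. The source $f$ is a combination, with non-negative coefficients, of coordinates of $n^A$ on other classes to which $C$ leads, and of products involving proper subsets of $A$.

We argue by induction on $|A|$ and, for each $A$, on the classes. Lemmas \ref{lem:pos} and \ref{lem:lin} show that each $n^A_{\cdot,i}$ is either identically zero, or positive on $(0,\infty)$ and regular. By (\ref{eq:poisson}), the positivity of $p_\theta(x)$ therefore does not depend on $\theta>0$.

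\medskip\noindent\underline{Step 3: asymptotics of $p_\theta$.}
For $(i,A)\in\Pi$, write $n^A_{\theta,i}\sim\kappa_{i,A}\,g_{i,A}(\theta)$ with $\kappa_{i,A}>0$ and $g_{i,A}\in{\cal S}$. Since $n^A\le w^L$ is bounded at infinity, either $g_{i,A}\equiv1$ or $g_{i,A}\to0$. The ratio $(1-e^{-y_in^A_{\theta,i}})/g_{i,A}(\theta)$ converges to $1-e^{-\kappa_{i,A}y_i}$ in the first case and to $\kappa_{i,A}y_i$ in the second. For large $\theta$, it is at most $by_i$.

Let $g$ be the largest at infinity of the functions $\prod_{(i,A)\in\Gamma}g_{i,A}$, with $\Gamma$ admissible. Then (\ref{eq:poisson}) gives, for $y\in\RR_+^J$,
\begin{equation}\label{eq:dom}
\frac{p_\theta(y)}{g(\theta)}\longrightarrow H(y),\qquad
\frac{p_\theta(y)}{g(\theta)}\le b(1+\|y\|)^{|\Pi|}\quad(\theta\ge\theta_0).
\end{equation}
Here $H$ has the general form stated in (b), and $H(y)>0$ when $y_j>0$ for all $j\in J$.

If $J$ contains no supercritical class, then $w^L\to0$ on $J$ by Lemma \ref{lem:exp}. So all the $g_{i,A}$ tend to $0$, and $H$ is a sum of monomials with positive coefficients, one for each $\Gamma$ which realizes $g$. Such a $\Gamma$ has no proper admissible subset. Each of its sets thus contains a point of $L$ which lies in none of the others, and $|\Gamma|\le r$. This proves (b).

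\medskip\noindent\underline{Step 4: conclusion.}
By (\ref{eq:scale}), $g(t+\theta)/g(\theta)\to e^{\mu t}$. Divide the identity $p_{t+\theta}(x)=\EE\,p_\theta(x_t)$ by $g(\theta)$. Dominated convergence yields $e^{\mu t}H(x)=\EE\,H(x_t)$, which is positive by (\ref{eq:full}). This proves (a).

The same identity holds from any $y\in\RR_+^J$. Hence $e^{-\mu t}H(x_t)$ is a martingale, and the consistent family (\ref{eq:Pstar}) defines a law on the canonical space. On ${\cal F}_t$, the conditioned law has the density $p_\theta(x_t)/p_{t+\theta}(x)$. By (\ref{eq:dom}), this density converges in $L^1(\PP)$ to $e^{-\mu t}H(x_t)/H(x)$.\fin

\paragraph{Proof of Lemma \ref{lem:lin}}
The Perron root $\rho(\tau)$ of $M-[\hat V(\tau)]$ is simple. So it is analytic, and so is the positive left eigenvector $\eta(\tau)$ whose coordinates sum to $1$. For $\theta\ge\theta_0$ large, $z:=(\eta(\tau),y)$ is comparable to $\|y\|$. Since $\eta(\tau)'=O(\tau^{N+1})$,
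$$
z'=(\rho(\tau)+\epsilon)\,z+(\eta(\tau),f),\qquad\epsilon=O(\tau^{N+1}).
$$
Therefore
\begin{equation}\label{eq:z}
z_\theta=R_\theta\Big(z_{\theta_0}+\int_{\theta_0}^\theta\frac{(\eta,f)}{R}\Big),\qquad R_\theta:=\exp\int_{\theta_0}^\theta(\rho+\epsilon).
\end{equation}
Expanding $\rho$ up to order $N$ shows that $R$ is regular, with $\ell=0$ in (\ref{eq:scale}). So $1/R$ is regular too. Thus $(\eta,f)/R$ is zero or regular, and $z$ is regular.

It follows that $f/z$ has a limit $\varphi$, with coordinates in $[0,\infty]$. This limit is finite, since otherwise $(\log z)'\to\infty$, whereas $\log z=O(\theta)$. Hence $z'/z\to\bar\rho:=\rho(0)+(\eta(0),\varphi)\ge\rho(0)$. The bounded function $\pi:=y/z$ satisfies
$$
\pi'=(M_0-\bar\rho I)\pi+\varphi+o(1),\qquad M_0:=M-[\hat V(0)],
$$
and $(\eta(0),\pi)\to1$. The hyperplane $\eta(0)^\perp$ is invariant under $M_0$, and the eigenvalues of $M_0-\bar\rho I$ on it have negative real parts. So the component of $\pi$ in this hyperplane converges too.

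The limit $\pi_\infty$ is non-negative and non-zero, and solves $(M_0-\bar\rho I)\pi_\infty+\varphi=0$. If $\pi_{\infty,i}=0$, this equation forces $\pi_{\infty,j}=0$ whenever $M_{ij}>0$. By irreducibility, $\pi_\infty>0$. If $\varphi=0$, it is a Perron vector.\fin

\paragraph{Proof of Lemma \ref{lem:exp}}
We use induction on the classes, and drop the index $C$ from $\xi^C$, $\eta^C$, $\sigma_C$ and from the restriction of $c$. On $C$,
\begin{equation}\label{eq:y}
y'=D_Cy-\tfrac12\,c\odot y^{\odot2}+f .
\end{equation}
By Lemma \ref{lem:pos}, $y\equiv0$ or $y>0$.

Put $e(a):=N-1+\max(a,2)\ge N+1$. Say that a function has \emph{order} $a$ if it equals $\tau^a\hat y(\tau)+O(\tau^{e(a)})$ with $\hat y$ analytic and $\hat y(0)\neq0$. Say that it has order $\infty$ if it vanishes or decays exponentially. We prove that $y$ has order $0$, $\infty$ or $N2^{1-l}$, where $l\geq 1$ is at most the number of classes on some path starting in $C$. We also prove that $\hat y(0)>0$ when the order is finite. Since $l\le k$, the orders $N2^{1-l}$ are integers, at least equal to $2$.

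Assume $y>0$. As $e$ is non-decreasing, $f$ has an order $a$, namely the smallest order of the classes which contribute to it. Let $F(\tau)=\tau^a\hat f(\tau)$ be its analytic part, with $F=0$ if $a=\infty$.

\medskip\noindent\underline{An error estimate.}
For an analytic $Y(\tau)$, define the residual
$$
{\cal R}(Y):=D_CY-\tfrac12\,c\odot Y^{\odot2}+F-Y'.
$$
Suppose that ${\cal R}(Y)$ and $f-F$ are $O(\tau^n)$. Suppose also that $\frac12c\odot(y+Y)\ge W(\tau)$ for large $\theta$, where $W$ is analytic and the Perron root of $D_C-[W(\tau)]$ is at most $-b\tau^{a'}$ for some $0\le a'<N$. We claim that
\begin{equation}\label{eq:err}
y-Y=O(\tau^{n-a'}).
\end{equation}
Indeed, $\delta=y-Y$ solves $\delta'=(D_C-[\frac12c\odot(y+Y)])\delta+O(\tau^n)$. The vector $|\delta|$ of absolute values thus satisfies $|\delta|'\le(D_C-[W])|\delta|+O(\tau^n)$ a.e. Let $z$ be the scalar product of $|\delta|$ with the analytic left Perron vector of $D_C-[W(\tau)]$. As in the previous proof, $z'\le-\frac b2\tau^{a'}z+b'\tau^n$ for large $\theta$. Since $(\tau^{n-a'})'=o(\tau^n)$, all large multiples of $\tau^{n-a'}$ are supersolutions of this inequality, from a fixed time on. This proves (\ref{eq:err}).

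\medskip\noindent\underline{Case $a=0$ or $\mu_C>0$.}
Consider (\ref{eq:y}) with the constant source $F(0)$. A large multiple of $\xi$ is a supersolution. There is also a constant subsolution: $0$ if $F(0)\neq0$, and $\varepsilon\xi$ with small $\varepsilon$ otherwise. The solution started from it increases to an equilibrium $q\neq0$, and $q>0$ by irreducibility.

We have $(D_C-[\frac12c\odot q])q=-F(0)$. So the Perron root of $D_C-[\frac12c\odot q]$ is non-positive, and it is negative if $F(0)\ne0$. In particular $D_C-[c\odot q]$ is invertible. The implicit function theorem provides an analytic $Y$ with $Y(0)=q$ and ${\cal R}(Y)=-Y'=O(\tau^{N+1})$.

If $F(0)\neq0$, take $W=\frac12c\odot Y$. Otherwise $\mu_C>0$, and by comparison $y\ge\varepsilon\xi$ on $[1,\infty)$ for a small $\varepsilon$. We then take $W=\frac12c\odot(Y+\varepsilon\xi)$. In both cases (\ref{eq:err}) applies with $a'=0$, and $y$ has order $0$.

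\medskip\noindent\underline{Case $a>0$ and $\mu_C<0$.}
If $a=\infty$, the inequality $y'\le D_Cy+f$ gives exponential decay. Otherwise, the implicit function theorem provides an analytic $Y=\tau^a(-D_C)^{-1}\hat f(0)+O(\tau^{a+1})$ with ${\cal R}(Y)=-Y'=O(\tau^{a+N})$. Its leading coefficient is positive, because $(-D_C)^{-1}$ has positive entries. By (\ref{eq:err}) with $W=0$ and $a'=0$, $y$ has order $a$.

\medskip\noindent\underline{Case $a=\infty$ and $\mu_C=0$.}
The function $z=(\eta,y)$ is comparable to $\|y\|$, and $z'=-\frac12(\eta,c\odot y^{\odot2})+(\eta,f)$. Thus $-bz^2\le z'\le-b'z^2+O(\theta^{-2})$, so that $z$ is comparable to $1/\theta$.

The vector $y^\perp=y-z\xi$ lies in $\eta^\perp$, where the eigenvalues of $D_C$ have negative real parts. It satisfies $(y^\perp)'=D_Cy^\perp+O(\theta^{-2})$, whence $y^\perp=O(\theta^{-2})$. It follows that $z'=-\sigma z^2+O(\theta^{-3})$, that is $(1/z)'=\sigma+O(1/\theta)$. Therefore $y=\xi/(\sigma\theta)+O(\theta^{-2}\log\theta)$, and $y$ has order $N$.

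\medskip\noindent\underline{Case $0<a<\infty$ and $\mu_C=0$.}
Put $a'=a/2$. By the bound on $l$, this is an integer with $2\le a'\le N/2$. Recall that the range of $D_C$ is $\eta^\perp$. For $Y=\beta\tau^{a'}\xi+\tau^av$,
$$
{\cal R}(Y)=\tau^a\big(D_Cv-\tfrac12\beta^2c\odot\xi^{\odot2}+\hat f(0)\big)+O(\tau^{a+1}).
$$
We take $\beta=((\eta,\hat f(0))/\sigma)^{1/2}>0$. Then $v$ can be chosen so that the coefficient of $\tau^a$ vanishes.

Suppose now that ${\cal R}(Y)=\tau^j\zeta+O(\tau^{j+1})$ with $j>a$. Adding $\beta_1\tau^{j-a'}\xi+\tau^jv_1$ to $Y$ leaves its leading term unchanged. Since $j-a'+N>j$ and $2(j-a')>j$, the residual becomes
$$
\tau^j\big(\zeta+D_Cv_1-\beta\beta_1\,c\odot\xi^{\odot2}\big)+O(\tau^{j+1}).
$$
The coefficient of $\tau^j$ vanishes for $\beta_1=(\eta,\zeta)/(2\beta\sigma)$ and a suitable $v_1$. After finitely many steps, we get a polynomial $Y=\beta\tau^{a'}\xi+O(\tau^{a'+1})$ with ${\cal R}(Y)=O(\tau^{e(a)})$.

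Take $W=\frac12c\odot Y$. By first order perturbation, the Perron root of $D_C-[W]$ is $-\beta\sigma\tau^{a'}+O(\tau^{a'+1})$. Since $e(a)-a'=e(a')$, (\ref{eq:err}) shows that $y$ has order $a'$.

This completes the induction. The leading coefficients found above are those of the statement.\fin

\begin{rem}
\textup{Girsanov's theorem shows that, for $f\in C^2_b(\RR,\RR^k)$,
$$
\langle X_t,f\rangle-\int_0^t\Big\langle X_s,\ (\Delta+D)f+\frac{c\odot\nabla H(x_s)}{H(x_s)}\odot f\Big\rangle ds
$$
is a $\PP^*$-local martingale with bracket $\int_0^t\langle X_s,c\odot f^{\odot2}\rangle ds$. For linear $H$, the additional drift is the interactive immigration of \cite[Remark 2.8]{CR}.}\hfill$\diamondsuit$
\end{rem}

\subsection{Survival of a set of types}\label{sec:surv}

Let $S$ be a set of types and $G=\{\omega_{0,j}>0\text{ for some }j\in S\}$. Then $p_\theta(y)=1-e^{-(y,w_\theta)}$, where $w=u^\lambda$ with $\lambda=\infty$ on $S$ and $\lambda=0$ elsewhere. Let $K$ be the set of types of $J$ which lead to $S$, and assume $K\neq\emptyset$. Then $w>0$ on $K$ and $w=0$ on $J\setminus K$.

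Put $\bar\mu:=\max_{C\subset K}\mu_C$, and call $C\subset K$ \emph{dominant} if $\mu_C=\bar\mu$. The \emph{height} $h(i)$ of $i\in K$ is the largest number of dominant classes met by a path in $K$ starting from $i$. It is constant on classes. Finally, let
$$
h:=\max_{i\in K}h(i),\qquad T:=\{i\in K:h(i)=h\},
$$
and for $l\ge1$
$$
g_l(\theta):=\begin{cases}\theta^{-2^{1-l}}&\text{if }\bar\mu=0,\\ \theta^{l-1}e^{\bar\mu\theta}&\text{if }\bar\mu<0.\end{cases}
$$
These are the rates known for decomposable Galton-Watson processes \cite{Og,FN}, see also \cite{CV}.

\begin{thm}\label{thm:surv}
\begin{description}
\item[\textmd{(a)}] If $\bar\mu>0$, then $g\equiv1$ and $H(y)=1-e^{-(y,\lim w)}$.
\item[\textmd{(b)}] If $\bar\mu\le0$, then $g=g_h$, $\mu=\bar\mu$ and $H(y)=(y,\xi)$. The vector $\xi\in\RR_+^J$ has support $T$, satisfies $D\xi=\mu\xi$ on $J$, and coincides on $T$ with the vector $\kappa$ of \textup{(\ref{eq:kappa})} below. Thus
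$$
\PP^*\big|_{{\cal F}_t}=e^{-\mu t}\,\frac{\langle X_t,\xi\rangle}{\langle m,\xi\rangle}\ \PP\big|_{{\cal F}_t}.
$$
\end{description}
\end{thm}

The vector $\kappa$ is defined by induction on the classes $C\subset K$ of height $l\ge1$. Let $l'=l-1$ if $C$ is dominant and $l'=l$ otherwise. If $l'\ge1$, put $\varphi_i=\sum d_{ij}\kappa_j$ for $i\in C$, the sum being over the $j\in K\setminus C$ of height $l'$. Then
\begin{equation}\label{eq:kappa}
\kappa|_C=\begin{cases}
(\bar\mu I-D_C)^{-1}\varphi& C\text{ not dominant},\\
\xi^C/\sigma_C& C\text{ dominant},\ l=1,\ \bar\mu=0,\\
\big((\eta^C,\varphi)/\sigma_C\big)^{1/2}\,\xi^C& C\text{ dominant},\ l\ge2,\ \bar\mu=0,\\
a_C\,\xi^C& C\text{ dominant},\ l=1,\ \bar\mu<0,\\
(\eta^C,\varphi)\,\xi^C/(l-1)& C\text{ dominant},\ l\ge2,\ \bar\mu<0,
\end{cases}
\end{equation}
where $a_C:=\lim e^{-\bar\mu\theta}(\eta^C,w_\theta|_C)\in(0,\infty)$.

\paragraph{Proof}
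Part (a) follows from Lemma \ref{lem:exp} (i). For (b), we prove by induction on the classes that $w_{\theta,i}\sim\kappa_i\,g_{h(i)}(\theta)$ with $\kappa_i>0$ if $h(i)\ge1$, and that $w_{\theta,i}=O(e^{\mu'\theta})$ for some $\mu'<\bar\mu$ if $h(i)=0$. When $\bar\mu=0$, this is Lemma \ref{lem:exp} (ii) and (iii).

Let $\bar\mu<0$. By Lemma \ref{lem:exp} (ii), $w$ decays exponentially on $K$. So $y=w|_C$ solves (\ref{eq:lin}) with $M=D_C$ and an exponentially small $V\ge0$. If $l=0$, the inequality $y'\le D_Cy+f$ suffices. If $l\ge1$ and $C$ is not dominant, then $\tilde y=y/g_l$ solves $\tilde y'=(D_C-\bar\mu I+o(1))\tilde y+\varphi+o(1)$. As $\mu_C<\bar\mu$, it converges to $(\bar\mu I-D_C)^{-1}\varphi$.

If $C$ is dominant, we use (\ref{eq:z}) with $\hat V=0$, where $R_\theta\sim be^{\bar\mu\theta}$. For $l=1$, the integral converges, and $(\eta^C,y)\sim a_Ce^{\bar\mu\theta}$. For $l\ge2$, we have $f/g_{l-1}\to\varphi\neq0$, so that $(\eta^C,y)\sim(\eta^C,\varphi)\,g_l/(l-1)$. In both cases $f=o(\|y\|)$, and the limiting direction of $y$ is $\xi^C$ by Lemma \ref{lem:lin}.

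It follows that $w_\theta/g_h(\theta)\to\xi$ on $J$, which identifies $g$ and $H$. The eigenvector equation is the identity $\EE_yH(x_t)=e^{\mu t}H(y)$.\fin

When $D$ is irreducible and $\bar\mu\le0$, we have $h=1$ and $T=\{1,\dots,k\}$, and we recover Theorem 2.2 and Remark 2.5 of \cite{CR}.

\subsection{Coexistence of a set of types}

Say that a family $\cal C$ of classes of $J$ \emph{covers} a set $A$ of types if, for each $j\in A$, some class of $\cal C$ leads to $j$. Let $\Lambda(A)$ be the maximum of $\sum_{C\in{\cal C}}\mu_C$ over the families covering $A$.

\begin{prop}\label{prop:cover}
Assume that $J$ contains no supercritical class. Let $\emptyset\ne S\subset J$ and $G=\{\omega_{0,j}>0\text{ for all }j\in S\}$. Then $\mu=\Lambda(S)$.
\end{prop}

\paragraph{Proof}
Let $\cal C$ cover $S$, and split $x$ into equal parts indexed by $\cal C$. By Theorem \ref{thm:surv}, the part indexed by $C$ has a given type of $C$ alive at time $\theta$ with probability at least $e^{\mu_C\theta+o(\theta)}$. By Lemma \ref{lem:closed}, all the types to which $C$ leads are then alive. The parts are independent, so $\mu\ge\Lambda(S)$.

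Conversely, take $L=S$ and $E_j=\{\omega_{0,j}=0\}$. Since all the $\mu_C$ are non-positive, $\Lambda(A_1)+\Lambda(A_2)\le\Lambda(A_1\cup A_2)$. If $n^A\not\equiv0$ on a class $C\subset J$, then $C$ leads to every $j\in A$, because $n^A\le w^{\{j\}}$. In that case $\mu_C\le\Lambda(A)$. As $V^A\ge0$, induction in (\ref{eq:nA}) gives $n^A_{\theta,i}\le e^{\Lambda(A)\theta+o(\theta)}$ for $i\in J$. Then (\ref{eq:poisson}) gives $\mu\le\Lambda(S)$.\fin

\begin{rem}
\textup{Computing $\Lambda(S)$ includes the weighted set cover problem. Indeed, take one type for each set, dying at a rate equal to its weight and mutating to its elements, and give the elements a very large death rate. One should therefore not expect a simple closed formula for $(\mu,H)$ for general $G$. The proof of Theorem \ref{thm:main} produces them by a finite recursion, in which some positive constants, like the $a_C$, are not explicit.}\hfill$\diamondsuit$
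\end{rem}

\section{Long time behavior of conditioned multitype Feller diffusions}

In this section, $J$ contains no supercritical class, and we condition on the survival of $S$, with the notation of Section \ref{sec:surv}. Convergence in law takes place in the compact space $[0,\infty]^k$. By the Stone-Weierstrass theorem, it is equivalent to the convergence of the Laplace transforms at every $\lambda\in\RR_+^k$.

\subsection{The limit law}

Let $Y$ be the Markov chain on $T$ with initial law $x_i\xi_i/(x,\xi)$ and jump rates $d_{ij}\xi_j/\xi_i$. This is the usual spine, see \cite{DH}. A dominant class of $T$ leads to no other class of $T$, while a non-dominant one does. So the recurrent classes of $Y$ are the dominant classes of $T$. Let $\pi_C$ be the probability that $Y$ is absorbed in such a class $C$. It is positive, because any type of $J$ which leads to $T$ belongs to $T$. Let $\hat Y^C$ be the time reversal of the stationary chain on $C$.

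\begin{thm}\label{thm:long}
Under $\PP^*$, $x_t$ converges in law as $t\to\infty$ to $\nu=\sum_C\pi_C\nu_C$, where $C$ runs over the dominant classes of $T$ and $\nu_C$ has the Laplace transform
$$
L_C(\lambda)=\EE\exp\Big(-\int_0^\infty\big(c\odot u^\lambda_s\big)_{\hat Y^C_s}\,ds\Big).
$$
Under $\nu_C$, the coordinate $j$ is almost surely
\begin{description}
\item[\textmd{(i)}] zero, if $C$ does not lead to $j$;
\item[\textmd{(ii)}] infinite, if some path from $C$ to $j$ meets a critical class;
\item[\textmd{(iii)}] positive and finite, in all other cases.
\end{description}
\end{thm}

\paragraph{Proof}
As in \cite{CR}, differentiating $u^{\lambda+\varepsilon\xi}$ at $\varepsilon=0$ gives
$$
\EE^*e^{-(x_t,\lambda)}=e^{-\mu t}\,\frac{(x,v_t)}{(x,\xi)}\,e^{-(x,u_t^\lambda)},\qquad v'=Dv-c\odot u^\lambda\odot v,\quad v_0=\xi .
$$
The function $v$ vanishes on $J\setminus T$. The Feynman-Kac formula for $e^{-\mu t}v_{t,i}/\xi_i$, $i\in T$, yields
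$$
\EE^*e^{-(x_t,\lambda)}=e^{-(x,u_t^\lambda)}\ \EE\exp\Big(-\int_0^t\big(c\odot u^\lambda_{t-s}\big)_{Y_s}\,ds\Big).
$$
By Lemma \ref{lem:exp}, $u^\lambda_t\to0$ on $J$. After $Y$ enters its final class $C$, we couple it with a stationary chain on $C$, so that the two agree after a finite time. Replacing $Y$ by this chain changes the integral by a quantity which tends to $0$ a.s. Reversing time, we obtain the limit $\sum_C\pi_CL_C(\lambda)$. The same computation with an initial mass carried by $C$ shows that $L_C$ is the Laplace transform of a probability measure on $[0,\infty]^k$.

Now take $\lambda=Re_j$ with $R>0$. In case (i), $u^\lambda=0$ on $C$ and $L_C(\lambda)=1$. In case (ii), Lemma \ref{lem:exp} gives $u_s^\lambda\ge b/s$ on $C$ for large $s$, so that $L_C(\lambda)=0$. In case (iii), $u^\lambda_s\le Re^{Ds}e_j$, and the right-hand side decays exponentially on $C$. Hence $L_C(Re_j)\to1$ as $R\to0$. Finally, $L_C(Re_j)\to0$ as $R\to\infty$, by Lemma \ref{lem:closed} and monotone convergence.\fin

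\subsection{Range of the approximation and exchange of limits}

Let $\PP^{t,\theta}$ be $\PP$ conditioned on some type of $S$ being alive at time $t+\theta$, and
$$
\TV(t,\theta):=\sup_{B\in{\cal F}_t}\big|\PP^{t,\theta}(B)-\PP^*(B)\big| .
$$

\begin{thm}\label{thm:range}
Let $\theta\to\infty$, and let $t=t(\theta)\ge0$ be arbitrary.
\begin{description}
\item[\textmd{(a)}] If $\mu=0$, then $\TV(t,\theta)\to0$ if and only if $t=o\big(\theta^{2^{1-h}}\big)$.
\item[\textmd{(b)}] If $\mu<0$, then $\displaystyle\TV(t,\theta)=1-\Big(\frac{\theta}{t+\theta}\Big)^{h-1}+o(1)$, uniformly in $t$.
\end{description}
\end{thm}

\paragraph{Proof}
Put $R_t=(x_t,\xi)$, and let $Z$ be the density of $\PP^{t,\theta}$ on ${\cal F}_t$ divided by that of $\PP^*$. Then $\TV(t,\theta)=\EE^*(1-Z)^+$. By Theorem \ref{thm:surv},
\begin{equation}\label{eq:Z}
Z=(1+o(1))\ \frac{g(\theta)e^{\mu t}}{g(t+\theta)}\cdot\frac{1-e^{-(x_t,w_\theta)}}{g(\theta)R_t},
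\end{equation}
where the $o(1)$ is deterministic and uniform in $t$.

\medskip\noindent\underline{Subcritical case.}
The first fraction in (\ref{eq:Z}) is $(\theta/(t+\theta))^{h-1}\le 1$. The second is a function of $x_t|_K$ which tends to $1$ uniformly on compact subsets of $O=\{y\in\RR_+^K:(y,\xi)>0\}$. It remains to check that the laws of $x_t|_K$ under $\PP^*$ are tight in $O$. For bounded $t$, this follows from the moment bounds and from $\PP^*(R_t\le\varepsilon)\le\varepsilon e^{-\mu t}/R_0$. For large $t$, it follows from Theorem \ref{thm:long}. Indeed, a path between two types of $K$ stays in $K$, where all classes are subcritical, so the limit law is carried by $O$.

\medskip\noindent\underline{Critical case.}
Under $\PP$, $R$ is a martingale whose bracket has a derivative between $R_t/b$ and $bR_t$. By It\^o's formula and induction,
$$
n!\,R_0\,(t/2b)^{n-1}\le\EE R_t^n\le b_n(1+t)^{n-1},\qquad n\geq1 .
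$$
Also $\EE^*R_t^n=\EE R_t^{n+1}/R_0$. Put $\alpha=2^{1-h}$, so that $g(\theta)=\theta^{-\alpha}$.

If $t=o(\theta^\alpha)$, then $g(\theta)/g(t+\theta)\to1$ and $\EE^*(g(\theta)R_t)\to0$. Moreover $w_\theta\ge(1-o(1))g(\theta)\xi$. Hence $(1-Z)^+\to0$ in $\PP^*$-probability, and $\TV(t,\theta)\to0$.

Otherwise, $t\ge\delta\theta^\alpha$ along a sequence, for some $\delta>0$. For large $\theta$ in this sequence, (\ref{eq:Z}) gives
$$
Z\le2(t+\theta)^\alpha/R_t\le a\,t/(2R_t),\qquad a:=4(1+1/\delta).
$$
Thus $\TV(t,\theta)\ge\frac12\PP^*(R_t\ge at)$. Choose $n$ with $(n+1)!/(2b)^n\ge2a^n$. Then $\EE^*(R_t/t)^n\ge2a^n$, while $\EE^*(R_t/t)^{2n}$ is bounded for $t\ge1$. By the Paley-Zygmund inequality, $\PP^*(R_t\ge at)$ is bounded away from $0$.\fin

The next result extends \cite[Theorem 3.7]{CR} and shows exactly where that statement ceases to hold.

\begin{thm}\label{thm:exch}
Assume $\mu<0$. For every $\theta>0$, the law of $x_t$ under $\PP^{t,\theta}$ has a limit $\nu^\theta$ as $t\to\infty$.
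\begin{description}
\item[\textmd{(a)}] If $h=1$, then $\nu^\theta\to\nu$ as $\theta\to\infty$. Moreover, the law of $x_t$ under $\PP^{t,\theta}$ converges to $\nu$ when $t$ and $\theta$ tend to infinity in any manner.
\item[\textmd{(b)}] If $h\ge2$, then every $\nu^\theta$ is carried by the closed set $\{y:(y,\xi)=0\}$, which is $\nu$-negligible. In particular, the two limits cannot be exchanged.
\end{description}
\end{thm}

\paragraph{Proof}
Put $\delta=u^{\lambda+w_\theta}-u^\lambda\ge0$. The Laplace transform of $x_t$ under $\PP^{t,\theta}$ is
$$
e^{-(x,u_t^\lambda)}\ \frac{1-e^{-(x,\delta_t)}}{p_{t+\theta}(x)} .
$$
We have $\delta'=(D-[\frac12c\odot(u^\lambda+u^{\lambda+w_\theta})])\delta$. By Lemmas \ref{lem:pos}, \ref{lem:exp} and \ref{lem:lin} and induction on the classes, each coordinate of $\delta$ is zero or a regular function of $t$. The denominator is regular as well, and $u^\lambda_t$ and $\delta_t$ tend to $0$ on $J$. So the Laplace transform, which is bounded by $1$, converges. This gives $\nu^\theta$.

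If $h=1$, then $\sup_t\TV(t,\theta)\to0$ by Theorem \ref{thm:range}, and (a) follows from Theorem \ref{thm:long}.

Let $h\ge2$, and apply Theorem \ref{thm:surv} with $T$ in place of $S$. The corresponding set $K$ is $T$, and no path in $T$ meets two dominant classes. Hence $\PP((x_t,\xi)>0)=O(e^{\mu t})=o(p_{t+\theta}(x))$ as $t\to\infty$. So $\nu^\theta$ does not charge the open set $\{(y,\xi)>0\}$. This set has full $\nu$-measure by Theorem \ref{thm:long} (iii).\fin

\section{Some decomposable examples}

In all the examples, $m_1\ne0$.

\subsection{Two equally subcritical types}

Let $D=\left(\begin{smallmatrix}-\alpha&\alpha\\0&-\beta\end{smallmatrix}\right)$ with $\alpha,\beta>0$, as in \cite[Section 4.3]{CR}, and let $S$ contain type $2$. If $\alpha\neq\beta$, then $h=1$ and the two limits commute, in agreement with \cite{CR}. If $\alpha=\beta$, then $h=2$ and $T=\{1\}$. Type $1$ then has a positive limit mass when $\theta\to\infty$ first, and it disappears when $t\to\infty$ first.

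\subsection{A quadratic harmonic function}

Let
$$
D=\begin{pmatrix}-\alpha&1&1\\0&-\beta&0\\0&0&-\beta\end{pmatrix},\qquad\alpha,\beta>0,
$$
and condition on the coexistence of types $2$ and $3$. By Proposition \ref{prop:cover}, $\mu=-\min(\alpha,2\beta)$. In (\ref{eq:nA}), the $V^A$ are exponentially small, and $n^{\{j\}}_{\theta,j}\sim\kappa_je^{-\beta\theta}$ for $j=2,3$. The function $n^{\{2,3\}}$ is carried by type $1$, where its source is $c_1n_1^{\{2\}}n_1^{\{3\}}$.

If $\alpha>2\beta$, integration gives
$$
n^{\{j\}}_{\theta,1}\sim\frac{\kappa_je^{-\beta\theta}}{\alpha-\beta},\qquad
n^{\{2,3\}}_{\theta,1}\sim\frac{c_1\kappa_2\kappa_3\,e^{-2\beta\theta}}{(\alpha-\beta)^2(\alpha-2\beta)} .
$$
By (\ref{eq:poisson}), up to a constant factor,
$$
H(y)=\big(y_1+(\alpha-\beta)y_2\big)\big(y_1+(\alpha-\beta)y_3\big)+\frac{c_1\,y_1}{\alpha-2\beta}.
$$
If $\alpha\le2\beta$, then $n^{\{2,3\}}_{\theta,1}$ is of order $e^{-\alpha\theta}$, or $\theta e^{-\alpha\theta}$ in the case of equality. It dominates the other terms, and $H(y)$ is proportional to $y_1$. So for $\beta<\alpha\le2\beta$, type $1$ vanishes when one conditions on the survival of type $2$, or of type $3$, but it lives forever when one conditions on both.

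\subsection{A stretched exponential}

Let $c=(2;2;2)$ and
$$
D=\begin{pmatrix}0&1&1\\0&0&0\\0&0&-1\end{pmatrix},\qquad G=\{\omega_{0,2}=0,\ \omega_{0,3}>0\}.
$$
Here $p_\theta(y)=e^{-(y,w_\theta)}(1-e^{-(y,n_\theta)})$ with $w=w^{\{2\}}$ and $n=n^{\{3\}}$. We have $w_2=1/\theta$ and $w_1'=1/\theta-w_1^2$. The function $\theta^{-1/2}+1/(4\theta)$ has residual $O(\theta^{-2})$, so by (\ref{eq:err}) it equals $w_1$ up to $O(\theta^{-3/2})$.

Moreover $n_2=0$, $n_3=O(e^{-\theta})$ and $n_1'=-(2w_1+n_1)n_1+n_3$. Hence $n_1$ is integrable at infinity, and equivalent to a multiple of $\exp(-2\int^\theta w_1)$. We conclude that
$$
p_\theta(x)\sim b\,\langle m_1,1\rangle\,\theta^{-1/2}e^{-4\sqrt\theta}.
$$
The fractional powers in the exponential of (\ref{eq:scale}) are therefore needed, already with three types.

\end{document}
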